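# Recomposing rational functions by counting preimages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pakovich proved that the moves $U\circ V\mapsto V\circ U$ lead from a rational function $F$ to infinitely many conjugacy classes exactly when $F$ is a flexible Lattès map. We give a short elementary proof. Its main step is a count of preimages with the Riemann–Hurwitz formula, and it uses no rigidity theorem.

## 1. Introduction

All maps are defined over $\mathbb C$. We write $fg$ for $f\circ g$, $f^k$ for the $k$th iterate, and $\deg_x f$ for the local degree at $x$.

If $A=UV$ with $U,V$ rational, then $VU$ is an *elementary transformation* of $A$. Let $[F]$ be the set of functions obtained from $F$ by chains of elementary transformations. A rational function $A$ is a *flexible Lattès map* if
$$A(\pi(z))=\pi(nz+b)$$
for some elliptic curve $E$, even map $\pi:E\to\mathbb P^1$ of degree two, point $b\in E$, and integer $n$ with $|n|\ge2$.

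**Theorem 1** (Pakovich [P1, Theorem 1.1]). *Let $F$ be a rational function. Then $[F]$ contains infinitely many conjugacy classes if and only if $F$ is a flexible Lattès map.*

### Previous proofs

The hard direction is "only if". I know of two proofs.

1. The proof in [P1] shows that equivalent maps have the same multiplier spectrum, and then applies McMullen's finiteness theorem for that spectrum [Mc]. The deduction is short, but the difficulty lies in McMullen's theorem. Its original proof rests on Thurston rigidity. The later proof by Ji and Xie [JX] combines complex and non-archimedean dynamics.

2. As noted in [P3, §3], the theorem can also be deduced from the effective results of [P2]. That work uses minimal holomorphic maps between orbifolds, a lower bound for the genus of curves $f(x)=g(y)$, and the classification of rational functions whose Galois closure has genus at most one.

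### What is new

The new contribution is the proof of finiteness. We replace the tools above by two elementary observations about the function
$$w(x)=\#A^{-\ell}(x)/(\deg A)^\ell,$$
where preimages are counted without multiplicity.

- For a suitable $A$ on a long shortest chain, $w$ almost satisfies the equation $w(x)=\deg_xA\cdot w(A(x))$. This follows directly from Riemann–Hurwitz.
- An approximate solution of this equation can be rounded to an exact one. An exact solution forces $A$ to be a power, Chebyshev or Lattès map.

Passing to chains of coprime squares and gluing the squares is an idea from [P2], and the use of isogenies for the "if" direction is from [P1]. We prove what we need of both. The general principle that small genus forces nearly uniform ramification is also familiar from work on monodromy groups, such as [NZ].

### Background

Besides Riemann–Hurwitz, Lüroth's theorem, Galois theory and basic facts about complex tori, we use only the classical equivalence of two definitions of the following maps.

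Call a map of degree $d\ge2$ *special* if it is conjugate to $z^{\pm d}$, to $\pm T_d$ (where $T_d$ is the Chebyshev polynomial), or to a Lattès map. A *Lattès map* is the map induced on $(\mathbb C/\Lambda)/\langle\zeta\rangle\cong\mathbb P^1$ by an affine self-map $z\mapsto az+b$ of a torus $\mathbb C/\Lambda$ that commutes with $z\mapsto\zeta z$. Here $\zeta$ is a root of unity of order $2,3,4$ or $6$ with $\zeta\Lambda=\Lambda$, and $|a|^2=d$.

**Classical criterion** ([Mi, Theorems 3.1 and 4.1, Lemma 3.8]; see also [DH, §9]). *Let $\deg A\ge2$, and let $\Omega$ be the set of points with infinite backward orbit under $A$. Suppose that $r:\Omega\to\{1,2,\dots\}$ equals $1$ outside the postcritical set and satisfies*
$$r(A(x))=\deg_xA\cdot r(x)\qquad(x\in\Omega).$$
*Then $A$ is special.*

This is the standard fact that a self-covering of an orbifold, of degree at least two, lifts to an affine map of $\mathbb C$.

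## 2. Weights

In Sections 2–4 all maps are nonconstant. A *weight* is a function $w:\mathbb P^1\to\mathbb R$ that equals $1$ outside a finite set. For rational functions $f$ and $X$ put
$$
\chi(w)=2-\sum_x(1-w(x)),\qquad
f^*w(x)=\deg_xf\cdot w(f(x)),\qquad
w_X(x)=\frac{\#X^{-1}(x)}{\deg X}.
$$
Both $f^*w$ and $w_X$ are weights, and $(fg)^*=g^*f^*$. Write $\|w-w'\|=\sum_x|w(x)-w'(x)|$. Local degrees sum to $\deg f$ on each fibre, so
$$\|f^*w-f^*w'\|=\deg f\cdot\|w-w'\|.\tag{1}$$
The Riemann–Hurwitz formula $\sum_x(\deg_xf-1)=2\deg f-2$ gives
$$\chi(w_X)=\frac2{\deg X},\qquad \chi(f^*w)=\deg f\cdot\chi(w).\tag{2}$$
For the second identity, sum $1-f^*w(x)=\deg_xf\cdot(1-w(f(x)))-(\deg_xf-1)$ over $x$.

Since $\chi(w_X)>0$, a pointwise inequality gives a norm estimate:
$$w\ge w_X\quad\Longrightarrow\quad\|w-w_X\|=\chi(w)-\chi(w_X)\le\chi(w).\tag{3}$$

Call $f$ and $g$ *coprime* if $\mathbb C(f,g)=\mathbb C(z)$. In that case $t\mapsto(f(t),g(t))$ is injective outside a finite set. Otherwise, by Lüroth's theorem, $f$ and $g$ have a common right compositional factor of degree at least two.

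**Lemma 2.**

(a) *For all $X,Y$ we have $w_X\ge w_{XY}$.*

(b) *If $fY=Xg$, $\deg X=\deg Y$, and $Y,g$ are coprime, then $f^*w_X\ge w_Y$.*

*Proof.* Part (a) holds because each point has at most $\deg Y$ preimages under $Y$.

For (b), note that $g$ maps $Y^{-1}(x)$ into $X^{-1}(f(x))$. It suffices to show that this map is at most $(\deg_xf)$-to-one. Suppose that distinct points $t_1,\dots,t_k\in Y^{-1}(x)$ have the same image $y$. For generic $y'$ near $y$, choose $t_j'$ near $t_j$ with $g(t_j')=y'$. By coprimality, the $Y(t'_j)$ are $k$ distinct points near $x$. The map $f$ sends all of them to $X(y')$, so $k\le\deg_xf$. ∎

**Lemma 3** (Rounding). *Let $\deg A=d\ge2$. If some weight $w$ satisfies $\|A^*w-w\|\le8^{-d}$, then $A$ is special.*

*Proof.* Put $\varepsilon=8^{-d}$ and $\Delta=\prod_x\deg_xA$. Since $e\le2^{e-1}$ for positive integers $e$, Riemann–Hurwitz gives $\Delta\le4^{d-1}$.

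For each $x\in\Omega$, choose a shortest sequence $x=x_0,x_1,\dots,x_k$, with $k\ge0$, such that $A(x_j)=x_{j-1}$ and $w(x_k)=1$. Such a sequence exists because the backward orbit of $x$ is infinite. Its points are distinct by minimality. Set
$$D_j=\prod_{i=1}^j\deg_{x_i}A,\qquad r(x)=D_k.$$
Then $r(x)$ divides $\Delta$, and $r(x)=1$ unless $x$ is postcritical. By telescoping,
$$
\left|w(x)-\frac1{r(x)}\right|
=\left|\sum_{j=1}^k\frac{(A^*w-w)(x_j)}{D_j}\right|\le\varepsilon .
$$
Use this at $x$ and at $A(x)\in\Omega$, together with $|(A^*w-w)(x)|\le\varepsilon$. We obtain
$$
\left|\frac{\deg_xA}{r(A(x))}-\frac1{r(x)}\right|\le(d+2)\varepsilon<\frac1\Delta .
$$
The left side is an integer multiple of $1/\Delta$, so it is zero. The classical criterion now applies. ∎

## 3. A long shortest chain meets a special map

For a Möbius transformation $\mu$, replacing $(U,V)$ by $(U\mu^{-1},\mu V)$ preserves $UV$ and conjugates $VU$ by $\mu$. Hence elementary transformation is a symmetric relation on conjugacy classes. It makes the classes in $[F]$ into a connected graph $\mathcal G(F)$, and every path in this graph is represented by a chain of functions.

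The graph is locally finite. Indeed, a decomposition $A=UV$ is determined, up to the replacement above, by the field $\mathbb C(V)$. There are only finitely many fields between $\mathbb C(A)$ and $\mathbb C(z)$.

**Proposition 4.** *Let $\deg F=d\ge2$. If two vertices of $\mathcal G(F)$ are at distance $s\ge5d^2$, then some shortest path between them contains a special map.*

*Proof.* **Step 1: choosing the chain.** Consider the chains $F_0,\dots,F_s$ joining the two classes, with
$$F_{i-1}=U_iV_i,\qquad F_i=V_iU_i.$$
Choose one for which $(\deg V_1,\dots,\deg V_s)$ is lexicographically largest. No step is a conjugation, because the path is shortest. So all $U_i$ and $V_i$ have degree at least two. Also
$$V_iU_i=U_{i+1}V_{i+1}.\tag{4}$$

The functions $U_i$ and $V_{i+1}$ are coprime. Otherwise $U_i=PW$ and $V_{i+1}=QW$ with $\deg W\ge2$, and (4) gives $V_iP=U_{i+1}Q$. Then
$$F_{i-1}=P(WV_i),\qquad (WV_i)P=(WU_{i+1})Q,\qquad Q(WU_{i+1})=F_{i+1}.$$
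This gives a chain of the same length in which $V_1,\dots,V_{i-1}$ are unchanged and $V_i$ is replaced by $WV_i$, contradicting our choice.

By (4) and coprimality, $U_i$ maps a generic fibre of $V_{i+1}$ injectively into a fibre of $V_i$. Therefore
$$d/2\ge\deg V_1\ge\dots\ge\deg V_s\ge2.$$
This sequence takes fewer than $d/2$ values, so more than $10d$ consecutive terms are equal. Put $\ell=5d$, and renumber so that $\deg V_i$, and hence $\deg U_i$, is constant for $-\ell\le i\le\ell$.

**Step 2: gluing.** For $i<j$, the functions $U_i$ and $V_j\cdots V_{i+1}$ are coprime. We use induction on $j-i$; Step 1 covers $j-i=1$. For $j-i>1$, the field they generate contains
$$V_iU_i=U_{i+1}V_{i+1}\qquad\text{and}\qquad(V_j\cdots V_{i+2})V_{i+1}.$$
By the induction hypothesis it contains $V_{i+1}$. It also contains $U_i$, so it is $\mathbb C(z)$.

**Step 3: counting.** Put
$$U=U_0,\quad V=V_0,\quad A=UV,\quad B=VU,\quad \alpha=w_{A^\ell},\quad\beta=w_{B^\ell},$$
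and
$$X=V_{-1}V_{-2}\cdots V_{-\ell},\qquad Y=V_0V_{-1}\cdots V_{-\ell+1}.$$
Then $\deg X=\deg Y\ge2^\ell$. Repeated use of (4) gives
$$A^\ell=XU_{-\ell}\cdots U_{-1},\qquad B^\ell=YU_{-\ell+1}\cdots U_0,\qquad UY=XU_{-\ell}.$$
By Step 2, $Y$ and $U_{-\ell}$ are coprime. So Lemma 2 gives
$$w_X\ge\alpha,\qquad U^*w_X\ge w_Y\ge\beta.$$
By (1), (2) and (3),
$$
\|U^*\alpha-\beta\|
\le\|U^*\alpha-U^*w_X\|+\|U^*w_X-\beta\|
\le2\deg U\cdot\chi(w_X)
\le\frac{4\deg U}{2^\ell}.
$$

Now reverse the chain: for $|i|\le\ell$, replace $(U_i,V_i)$ by $(V_{-i},U_{-i})$. This preserves (4), the coprimality of $U_i$ and $V_{i+1}$, and the fact that the degrees are constant and at least two. These are the only properties used in Steps 2 and 3. The reversal exchanges $U$ with $V$ and $\alpha$ with $\beta$, so
$$\|V^*\beta-\alpha\|\le\frac{4\deg V}{2^\ell}.$$
Since $A^*=V^*U^*$ and $8d\le4^d$, we conclude that
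$$
\|A^*\alpha-\alpha\|
\le\deg V\cdot\|U^*\alpha-\beta\|+\|V^*\beta-\alpha\|
\le\frac{8d}{2^{5d}}\le8^{-d}.
$$
By Lemma 3, the member $A$ of our chain is special. ∎

## 4. Two facts about tori

The first fact is well known. We include its proof for completeness.

**Lemma 5.** *In each degree $d\ge2$, only finitely many conjugacy classes of special maps are not flexible Lattès maps.*

*Proof.* We need only consider a non-flexible Lattès map, with data $(\Lambda,\zeta,a,b)$. Rescale so that $\Lambda=\mathbb Z+\tau\mathbb Z$ with $|\tau|\ge1$ and $|\operatorname{Re}\tau|\le\frac12$. If $a$ and $\zeta$ were both real, then $a\in\mathbb Z$ and $\zeta=-1$, and the map would be flexible. So some $\lambda\in\{a,\zeta\}$ is nonreal. It satisfies $\lambda\Lambda\subset\Lambda$ and $|\lambda|^2\le d$.

The trace $2\operatorname{Re}\lambda$ and determinant $|\lambda|^2$ of $\lambda$ acting on $\Lambda$ are bounded integers, so there are finitely many possible $\lambda$. Write $\lambda=u+v\tau$ with $u,v\in\mathbb Z$ and $v\ne0$. Then
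$$d\ge|\lambda|^2\ge u^2-|uv|+v^2\ge\tfrac12(u^2+v^2).$$
Hence there are finitely many possible $\tau=(\lambda-u)/v$. For each of them, the conditions $a\in\Lambda$, $|a|^2=d$ and $(\zeta-1)b\in\Lambda$ leave finitely many choices of $a$ and of $b$ modulo $\Lambda$. ∎

**Lemma 6.** *Let $A$ be a flexible Lattès map with data $(E,n,b)$. Its elementary transformations are exactly the flexible Lattès maps with data $(E/H,\,n,\,b+H)$, where $H$ runs over the subgroups of the $n$-torsion group $E[n]$.*

*Proof.* Let $\Gamma_H$ be the group of maps $z\mapsto\pm z+h$ of $E$, with $h\in H$. In the function field of $E$, the fixed field of $\Gamma_0$ is $\mathbb C(\pi)$. The fixed field of $\Gamma_{E[n]}$ is $\mathbb C(A\pi)$, because $A\pi$ is invariant and has degree $2n^2=|\Gamma_{E[n]}|$. The groups between these two are exactly the $\Gamma_H$.

By the Galois correspondence, $V$ is a right factor of $A$ if and only if $V\pi$ generates the fixed field of some $\Gamma_H$. Equivalently, $V\pi=\pi_H\psi$, where $\psi:E\to E/H$ is the quotient map and $\pi_H$ is an even function of degree two on $E/H$. If $A=UV$, then
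$$VU\pi_H(\psi(z))=VA\pi(z)=V\pi(nz+b)=\pi_H\bigl(n\psi(z)+\psi(b)\bigr).$$
Since $\psi$ is onto, this is the assertion. ∎

## 5. Proof of Theorem 1

If $\deg F\le1$, then $[F]$ is a single conjugacy class and $F$ is not a Lattès map. So let $d=\deg F\ge2$.

**Only if.** Suppose that $\mathcal G(F)$ is infinite. It is connected and locally finite, so every vertex has another at distance exactly $5d^2$. By Proposition 4, every vertex lies within distance $5d^2$ of a special vertex. Balls are finite, so there are infinitely many special vertices. By Lemma 5, one of them is a flexible Lattès map. By Lemma 6 and connectedness, so is $F$.

**If.** First, the conjugacy class of a flexible Lattès map $A$ determines $E$ up to isomorphism. Indeed, with $\varphi(z)=nz+b$ we have $A^2\pi=\pi\varphi^2$, and so
$$\deg_{\pi(z)}A^2\cdot\deg_z\pi=\deg_{\varphi^2(z)}\pi .$$
Every fibre of $\varphi^2$ has $n^4>4$ points, so it contains a point that is not critical for $\pi$. It follows that the critical values of $A^2$ are exactly the four critical values of $\pi$. These determine the double cover $E$.

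Now let $F$ be flexible, with integer $n$ and curve $E_0$, where $\operatorname{Im}\tau>0$ and
$$E_k=\mathbb C/(\mathbb Z+|n|^k\tau\mathbb Z)\qquad(k\ge0).$$
Since $E_k/\langle1/n\rangle\cong E_{k+1}$, Lemma 6 shows that $[F]$ contains a flexible Lattès map with curve $E_k$ for every $k$. The area of a torus divided by the squared length of its shortest nonzero period is an isomorphism invariant. For $E_k$ with $k$ large it equals $|n|^k\operatorname{Im}\tau$, which tends to infinity. Hence $[F]$ contains infinitely many conjugacy classes. ∎

**Remark.** Lemma 6 also gives the second theorem of [P1]. Take $n=2$ and $b=0$. The subgroups $0$ and $E[2]$ give back $E$, and the subgroups of order two give the curves $2$-isogenous to $E$. So the class of the duplication map of $E$ consists of the duplication maps of the curves whose $j$-invariants lie in the orbit of $j(E)$ under the modular correspondence $\Phi_2(x,y)=0$.
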